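\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{General Assumption}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\T}{^{\sf T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\capa}{cap}

\title{Free Distance, Duality, and Capacity\\ for Convolutional Codes}
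\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We determine which sequences of time-invariant $(n,k)$ convolutional codes achieve the capacity of all symmetric memoryless channels under symbolwise decoding.
For $k=n-1$, and thus for the rates $1/2,\,2/3,\,3/4,\ldots$, this happens if and only if the free distance tends to infinity.
For $k=1$ it happens if and only if the free distance of the dual code tends to infinity.
Both statements follow from a formula, valid for all $(n,k)$, for the information that a code loses on a channel.
We also obtain explicit capacity-achieving codes for all $(n,k)$, and a universal limit for the largest eigenvalue of the weight adjacency matrix.

\section{Introduction}\label{S-Intro}

Convolutional codes are chosen by their weights. One fixes the length~$n$, the dimension~$k$ and the degree, and searches for a large free distance and a thin weight distribution~\cite{JZ99}.
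These data are contained in the weight adjacency matrix (WAM).
Gluesing-Luerssen and Schneider~\cite{GS09} proved a MacWilliams Identity for the WAM, and their theorem was extended to codes on graphs and terminated codes by Forney~\cite{Fo10,Fo11} and to quantum codes in~\cite{LHL}.
Weights are studied because they are expected to govern the error probability.
The usual link between the two is the union bound, however, and it is of no use above the cutoff rate.
This leaves open whether codes with good weights come close to the Shannon limit.

The coding theorems for convolutional codes do not answer this question, since they concern averages over ensembles.
The classical ones use time-varying encoders~\cite{Vi67,VO79}, and Shulman and Feder~\cite{SF00} treated random time-invariant encoders.
Time-invariant codes with sparse parity checks were studied by simulation in~\cite{AHLU}.
To our knowledge, for fixed $n$ and $k$ no condition on the distance has been shown to imply that capacity is achieved, and no explicit sequence of codes has been shown to achieve it.

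For block codes there are deterministic criteria, and they are based on symmetry.
Doubly transitive codes achieve capacity on the erasure channel~\cite{KKM}, and so do certain cyclic codes with many multipliers~\cite{KCP}.
Reed--Muller codes do so on all binary symmetric-output channels~\cite{RP24,AS23}, where the proofs also use that the codes are nested; see~\cite{PR25}.
A convolutional code need have no symmetry other than the shift.
Distance alone is certainly not sufficient for block codes.
The direct sum of two equally long codes of rates $1/3$ and $2/3$ has rate $1/2$ and may have large distance and large dual distance, but it fails on every channel of capacity below~$2/3$.

In this paper we show that time-invariance changes the situation.
A sequence of $(n,n-1)$ convolutional codes achieves capacity on all symmetric channels, in the sense of vanishing symbol error probability, if and only if its free distance tends to infinity.
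The distance may grow arbitrarily slowly compared to the degree.
If it grows linearly, as it does for the codes of optimal free distance, then the terminated codes achieve capacity with vanishing word error probability under Viterbi decoding.
For $(n,1)$ codes the criterion is the free distance of the dual.
For general $(n,k)$ we prove that a code loses information for one reason only: too large a part of it lies in a code with parity checks of small weight.
The error term in this statement depends neither on the degree nor on the channel.

The proof rests on an idea of Reeves and Pfister~\cite{RP24}, developed further in~\cite{AS23}: two independent looks at a symbol are strictly better than one, unless the symbol is already known or the second look is useless.
In those papers the looks come from automorphisms and nesting.
Here they come from the chain rule, applied to a finite set of times that is almost invariant under certain shifts.

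The paper is organized as follows.
Section~\ref{S-Prelim} collects the basic facts on codes and channels.
The main results are stated in Section~\ref{S-Main}, and the formula for the lost information is proved in Section~\ref{S-Proof}.
Section~\ref{S-Error} deals with distances and error probabilities, and Section~\ref{S-WAM} with the WAM.
The explicit codes are verified in the appendix.

Throughout, $\F=\F_q$ and $R=\F[D,D^{-1}]$, and vectors are rows.
Entropy~$H$ and mutual information~$I$ are taken to the base~$q$.
Intervals consist of integers when they are used as index sets, and $S-J=\{s-j\mid s\in S,\,j\in J\}$.

\section{Preliminaries}\label{S-Prelim}

An {\em $(n,k)$ convolutional code\/} is a module $\cC=\im G=\{uG\mid u\in\F[D]^k\}$, where the {\em encoder\/} $G\in\F[D]^{k\times n}$ has a polynomial right inverse.
We allow $k=0$ and $k=n$ and write $k=\dim\cC$.
The codes are exactly the intersections of $\F[D]^n$ with subspaces of $\F(D)^n$.
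Hence an intersection of codes is a code, and an encoder of a subcode of~$\cC$ can be completed to an encoder of~$\cC$.
The {\em degree\/}~$\delta$ is the largest degree of a $k$-minor of~$G$.
The weight $\wt(v)$ of a polynomial vector is its number of nonzero coefficients in~$\F$, and the {\em free distance\/} $d(\cC)$ is the least weight of a nonzero codeword.
As in~\cite{GS09}, the {\em dual code\/} is
\[
  \widehat\cC=\{a\in\F[D]^n\mid va\T=0\text{ for all }v\in\cC\}.
\]
The {\em terminated code\/} $\cC^{<L}=\{v\in\cC\mid\deg v<L\}$ is a block code of length~$nL$ and dimension at least $kL-\delta$.

\begin{definition}\label{D-channel}
A {\em symmetric channel\/}~$\cW$ is given by a pair of random variables $(Z,\Theta)$, with $Z\in\F$ and $\Theta$ in a standard Borel space.
On input~$x$ the receiver sees $(x+Z,\Theta)$, and different uses are independent.
If~$q$ is not prime, we also require that $(aZ,\Theta)$ has the same law as $(Z,\Theta)$ for all $a\in\F\setminus\{0\}$.
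The capacity is $\capa\cW=1-H(Z|\Theta)$.
\end{definition}

The definition covers the $q$-ary symmetric channel and the erasure channel~$\cE_e$ with erasure probability~$e$.
It also covers all binary-input symmetric-output channels, including the Gaussian one; there~$\Theta$ is the reliability of the output.

\begin{ass}\label{A-data}
Let $\cC=\im G$ be an $(n,k)$ code and $\cW$ a symmetric channel.
Let $U=(U_t)_{t\in\Z}$ be independent and uniform in~$\F^k$, let $X=UG=(X_t)_{t\in\Z}$ be the code sequence, and let $Y=(Y_t)_{t\in\Z}$ be the result of sending all symbols $X_{t,j}$ over~$\cW$.
For $S\subseteq\Z$ put $Y_S=(Y_t)_{t\in S}$, and likewise for $U$, $X$ and for sets of positions $(t,j)$.
\end{ass}

The law of~$X$ does not depend on the choice of~$G$.
A vector $b=\sum_t b_tD^t\in R^k$ defines the functional $b(U)=\sum_tU_{-t}b_t\T$.
Thus $\F[D]^k$ consists of the functionals of $U_{\le0}$, and multiplication by~$D^{-1}$ moves a functional one step into the future.
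Inside $H$ and~$I$, an $\F$-subspace $A\subseteq R^k$ stands for the family $(b(U))_{b\in A}$.
Functionals that are linearly independent over~$\F$ are independent and uniform.
For $a\in R^n$ we have $a(X)=(aG\T)(U)$, and therefore
\begin{equation}\label{e-ann}
  a(X)=0\text{ almost surely}\iff D^ta\in\widehat\cC\text{ for some }t.
\end{equation}

\begin{definition}
The {\em information rate\/} and the {\em equivocation\/} of~$\cC$ on~$\cW$ are
\[
  I(\cC,\cW)=\lim_{L\to\infty}\tfrac1L I(X;Y_{[1,L]}),\qquad E(\cC,\cW)=k-I(\cC,\cW).
\]
The {\em symbol error probability\/} $P(\cC,\cW)$ is the maximum over~$j$ of the error probability of the best estimate of $X_{0,j}$ from~$Y$.
We omit~$\cW$ when it is fixed.
\end{definition}

We use Fano's inequality in the following form: if $\xi\in\F$ can be guessed from~$O$ with error probability~$p$, then
\begin{equation}\label{e-Fano}
  H(\xi|O)\le 3\sqrt p .
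\end{equation}

\begin{proposition}\label{P-basic}
Let $m$ be the largest degree of an entry of~$G$.
\begin{itemize}
\item[(a)] The limit $I(\cC)$ exists, and $I(X;Y_S)\ge|S|\,I(\cC)$ for every finite $S\subseteq\Z$.
  Moreover, $k\capa\cW\le I(\cC)\le\min\{k,\,n\capa\cW\}$.
\item[(b)] Let $L\ge m$, let $\alpha,\beta$ be functions of $U_{[1,L]}$, and let~$O$ be a function of $(U_t,Y_t)_{t\notin[1,L]}$. Then
  $0\le H(\alpha|\beta,Y_{[1,L]})-H(\alpha|\beta,Y_{[1,L]},O)\le2km$.
\item[(c)] $E(\cC)=\lim\frac1LH(U_{[1,L]}|Y)\le 3n\sqrt{P(\cC)}$.
\item[(d)] Let $\cC_1$ be generated by the first $k-r$ rows of~$G$, and let $U''$ consist of the last~$r$ components of~$U$. Then
  \[
    E(\cC)=E(\cC_1)+\lim\tfrac1LH(U''_{[1,L]}|Y).
  \]
  In particular, neither $E$ nor $I$ increases when we pass to a subcode.
\end{itemize}
\end{proposition}
\begin{proof}
(a) For $t\notin B$ the quantity $I(X;Y_t|Y_B)=I(X_t;Y_t)-I(Y_t;Y_B)$ is nonincreasing in~$B$.
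By the chain rule and stationarity, $I(\cC)$ is its infimum over finite $B\subseteq(-\infty,t)$, and the bound for~$S$ follows.
The upper bounds on $I(\cC)$ are clear.
For the lower bound take~$k$ columns of~$G$ with nonzero determinant. By~\eqref{e-ann} the symbols of~$X$ in these columns are independent and uniform.

(b) Let $\sigma=(U_{(-m,0]},U_{(L-m,L]})$. Given~$\sigma$, the pairs $(U_t,Y_t)$ with $t\in[1,L]$ are independent of the remaining pairs.
Hence the second entropy is at least $H(\alpha|\beta,Y_{[1,L]},\sigma)$, and $H(\sigma)\le2km$.

(c) Since $X_{[1,L]}$ is a function of $U_{(-m,L]}$, we have $I(X;Y_{[1,L]})=kL-H(U_{[1,L]}|Y_{[1,L]})+O(1)$, and~(b) gives the identity.
By means of the right inverse of~$G$, the block $U_{[1,L]}$ is a function of $nL+O(1)$ symbols of~$X$. Now apply~\eqref{e-Fano} to each of them.

(d) Write $U=(U',U'')$. The chain rule and~(b) give
\[
  H(U_{[1,L]}|Y)=H(U''_{[1,L]}|Y)+H(U'_{[1,L]}|U'',Y)+O(1).
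\]
A receiver who knows~$U''$ can subtract its contribution from~$Y$ and is left with the code~$\cC_1$.
So the formula follows from~(c). The limit in it lies in $[0,r]$, which proves the last statement.
\end{proof}

\section{The Equivocation of a Code}\label{S-Main}

There is a simple way for a code to lose information.
If~$\cV$ is any code of length~$n$, then Proposition~\ref{P-basic}(d) yields
\begin{equation}\label{e-lower}
  E(\cC)\ge E(\cC\cap\cV)=\dim(\cC\cap\cV)-I(\cC\cap\cV)\ge\dim(\cC\cap\cV)-I(\cV).
\end{equation}
For $\cV=\F[D]^n$ this is Shannon's bound $E(\cC)\ge k-n\capa\cW$.
Our main theorem says that~\eqref{e-lower} is almost an equality for some~$\cV$ of a very restricted kind.

\begin{definition}
A code $\cV\subseteq\F[D]^n$ is {\em $w$-sparse\/} if it is the set of solutions of a (possibly empty) system of equations $va\T=0$, where $a\in\F[D]^n$ and $\wt(a)\le w$.
We put
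\[
  E_w(\cC,\cW)=\sup\{\dim(\cC\cap\cV)-I(\cV,\cW)\mid\cV\text{ is $w$-sparse}\}.
\]
The code~$\cC$ is {\em $w$-semistable\/} if $\dim(\cC\cap\cV)\le\frac kn\dim\cV$ for all $w$-sparse~$\cV$.
\end{definition}

\begin{theorem}\label{T-main}
There is a constant $c=c(q,n)$ such that for every code~$\cC$ of length~$n$, every symmetric channel~$\cW$ and every $w\ge2$
\[
  E_w(\cC,\cW)\le E(\cC,\cW)\le E_w(\cC,\cW)+\eps(w),\quad\text{where }\eps(w)=c\,(\ln w)^{-1/9}.
\]
\end{theorem}

Since $I(\cV)\ge\dim\cV\cdot\capa\cW$, a $w$-semistable code has $E_w(\cC)\le\max\{0,\,k-n\capa\cW\}$. This gives the following.

\begin{corollary}\label{C-semi}
If~$\cC$ is $w$-semistable and $w\ge2$, then on every symmetric channel
\[
  \min\{k,\,n\capa\cW\}-\eps(w)\le I(\cC,\cW)\le\min\{k,\,n\capa\cW\}.
\]
\end{corollary}

Let now $0<k<n$.
A sequence $(\cC_\nu)$ of $(n,k)$ codes {\em achieves capacity\/} if $P(\cC_\nu,\cW)\to0$ for every symmetric channel with $\capa\cW>k/n$.
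These sequences can be characterized completely.

\begin{corollary}\label{C-crit}
The sequence $(\cC_\nu)$ achieves capacity if and only if $E_w(\cC_\nu,\cW)\to0$ for every $w\ge2$ and every symmetric channel with $\capa\cW>k/n$.
\end{corollary}

In order to relate this to weights, recall the WAM $\Lambda(z)$ of a minimal encoder in controller canonical form~\cite{GS09}.
It is indexed by pairs of states, and its $(x,x')$ entry is $\sum z^{\wt(v)}$, summed over the outputs~$v$ of all transitions from~$x$ to~$x'$.
For $0<z<1$ let $\rho_\cC(z)$ be its spectral radius.
This number does not depend on the minimal encoder.

\begin{theorem}\label{T-cap}
Let $0<k<n$. For a sequence $(\cC_\nu)$ of $(n,k)$ codes consider the following conditions.
\begin{itemize}
\item[(a)] For each~$w$, all but finitely many $\cC_\nu$ are $w$-semistable.
\item[(b)] The sequence achieves capacity.
\item[(c)] $P(\cC_\nu,\cE_e)\to0$ for all $e<1-k/n$.
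\item[(d)] $\rho_{\cC_\nu}(z)\to\max\{1,\ q^{k-n}(1+(q-1)z)^n\}$ for all $0<z<1$.
\item[(e)] $d(\cC_\nu)\to\infty$ and $d(\widehat\cC_\nu)\to\infty$.
\end{itemize}
Each condition implies the next.
If $k=n-1$, all five are equivalent to $d(\cC_\nu)\to\infty$.
If $k=1$, all five are equivalent to $d(\widehat\cC_\nu)\to\infty$.
If $(n,k)=(4,2)$, all five are equivalent.
For every other pair $(n,k)$, condition~{\rm(e)} does not imply~{\rm(c)}.
\end{theorem}

Condition~(a) can be met explicitly for all parameters.

\begin{proposition}\label{P-explicit}
Let $T_{ij}$, for $1\le i\le k$ and $1\le j\le n-k$, be pairwise disjoint sets, each consisting of $\nu$ powers of~$3$.
Put $B=\big(\sum_{t\in T_{ij}}D^t\big)_{i,j}$.
Then $\im(I_k,\,B)$ is $w$-semistable whenever $w^k<\nu$.
\end{proposition}

We illustrate the results by two examples.

\begin{exa}
Let $f_0,f_1,\ldots\in\F$ be any sequence that is not eventually periodic, and put
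$\cC_\nu=\im(1,\ f_0+f_1D+\dots+f_\nu D^\nu)$.
Suppose that infinitely many of these codes have a nonzero word of weight at most~$d$.
We may shift each word so that its input has a nonzero constant term.
A subsequence then converges coefficientwise to a nonzero pair $(u,uf)$ of weight at most~$d$, where $f=\sum_tf_tD^t$.
This makes~$f$ rational, a contradiction.
Hence $d(\cC_\nu)\to\infty$, and the sequence achieves capacity.
\end{exa}

\begin{exa}
Let $\im(g_1,g_2)$ be a $(2,1)$ code of free distance larger than~$w$, and let $\cC=\im(g_1,g_1,g_2)$.
The only $w$-sparse codes containing~$\cC$ are $\F[D]^3$ and $\cV=\{(x,x,y)\}$, and $I(\cV,\cE_e)=(1-e^2)+(1-e)$.
So $E(\cC,\cE_e)$ is within $\eps(w)$ of $\max\{0,\,e^2+e-1\}$.
As $w\to\infty$, the equivocation of such codes vanishes exactly up to $e=(\sqrt5-1)/2$, whereas the Shannon limit is $e=2/3$.
\end{exa}

\section{Proof of Theorem~\ref{T-main}}\label{S-Proof}

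The lower bound is~\eqref{e-lower}.
For the upper bound let the data be as in General Assumption~\ref{A-data}, and fix $0<\lambda\le1/2$.
We first split off the part of the message that the receiver almost knows.
For the remaining subcode we find a decoding order in which every new symbol is uncertain.
We then show that such a code carries almost as much information per time step as can be seen on a suitable set of times of bounded size.

Call~$\cC$ {\em $\lambda$-ambiguous\/} if $H(A|Y)\ge\lambda\dim_\F A$ for all finite-dimensional $\F$-subspaces $A\subseteq R^k$.
This does not depend on the encoder, because $U$ and~$X$ have the same functionals.
The choice of a minimal subspace in the next proof is in the spirit of Petridis' argument for sumsets~\cite{Pe12}.

\begin{proposition}\label{P-split}
The code~$\cC$ has a $\lambda$-ambiguous subcode~$\cC_0$ with $E(\cC)\le E(\cC_0)+\lambda(k-\dim\cC_0)$.
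\end{proposition}
\begin{proof}
We use induction on~$k$ and may assume that~$\cC$ is not $\lambda$-ambiguous.
The function $\varphi(A)=H(A|Y)-\lambda\dim_\F A$ is shift-invariant and satisfies
$\varphi(A+A')+\varphi(A\cap A')\le\varphi(A)+\varphi(A')$.
Let~$A$ have least dimension subject to $\varphi(A)<0$.
Then $\varphi(A)\le\varphi(A')$ for all $A'\subseteq A$, and so, for every finite-dimensional~$A'$ and every~$t$,
\[
  \varphi(A'+D^tA)\le\varphi(A')+\varphi(D^tA)-\varphi(A'\cap D^tA)\le\varphi(A').
\]
Hence $A_L=\sum_{t=1}^LD^{-t}A$ satisfies $H(A_L|Y)\le\lambda\dim_\F A_L$.

Let $r\ge1$ be the rank of~$A$ over $\F(D)$, and let $\cC_1=\{uG\mid u\in\F[D]^k,\ ub\T=0\text{ for all }b\in A\}$.
This is a subcode of dimension $k-r$.
After a change of encoder it is generated by the first $k-r$ rows of~$G$.
Then~$A$ consists of functionals of $U''_{[-l,l]}$ for some~$l$, with $U''$ as in Proposition~\ref{P-basic}(d).
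The space~$A_L$ has dimension at least~$rL$, and it lies in the space of functionals of $U''_{[1-l,L+l]}$, which has dimension $r(L+2l)$.
Therefore $H(U''_{[1,L]}|Y)\le\lambda rL+O(1)$, and $E(\cC)\le E(\cC_1)+\lambda r$.
Now apply the induction hypothesis to~$\cC_1$.
\end{proof}

By a {\em lattice\/} we mean an $\F[D]$-module~$\cL$ with $\F[D]^k\subseteq\cL\subseteq R^k$ and $\dim_\F\cL/\F[D]^k<\infty$.
It is free of rank~$k$.
The spaces $\cL_s=D^{-s}\cL$, $s\in\Z$, form an increasing chain with intersection~$0$ and union~$R^k$, and $\dim_\F\cL_{s+1}/\cL_s=k$.
One may think of~$\cL_s$ as the part of the message that has been decoded at step~$s$.

\begin{proposition}\label{P-lattice}\
\begin{itemize}
\item[(a)] Every lattice satisfies $I(\cL_1;Y|\cL_0)=I(\cC)$.
\item[(b)] If~$\cC$ is $\lambda$-ambiguous, there is a lattice with $H(b(U)|\cL_0,Y)\ge\lambda/2$ for all $b\in\cL_1\setminus\cL_0$.
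\end{itemize}
\end{proposition}
\begin{proof}
(a) The functionals of $U_{\le s}$ have a finite codimension in~$\cL_s$ that does not depend on~$s$.
By stationarity,
\[
  L\cdot H(\cL_1|\cL_0,Y)=H(\cL_L|\cL_0,Y)=H(U_{[1,L]}|U_{\le0},Y)+O(1).
\]
Proposition~\ref{P-basic}(b) and~(c) give $H(\cL_1|\cL_0,Y)=E(\cC)$, and $H(\cL_1|\cL_0)=k$.

(b) Put $\Phi(\cL)=H(\cL|U_{\le0},Y)-\lambda\dim_\F\cL/\F[D]^k$.
We have $\cL=\F[D]^k\oplus A$, where~$A$ consists of functionals of $U_{[1,L]}$ for some $L\ge m$.
By Proposition~\ref{P-basic}(b),
\[
  \Phi(\cL)\ge H(A|Y)-2km-\lambda\dim_\F A\ge-2km.
\]
So we can choose~$\cL$ such that $\Phi(\cL)$ is within $\lambda/2$ of the infimum of~$\Phi$.
For $b\in\cL_1\setminus\cL_0$ the space $\cL+\F b$ is again a lattice, and thus
$H(b(U)|\cL_0,Y)-\lambda=\Phi(\cL+\F b)-\Phi(\cL)\ge-\lambda/2$.
\end{proof}

Next we quantify the value of a second look.
Let~$\xi$ be uniform in~$\F^k$, $k\ge1$.
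A {\em look\/} at~$\xi$ is a variable $O=(\xi T+N,\Theta)$, where $T$ is a linear map into a finite $\F$-vector space and the noise $(N,\Theta)$ is independent of~$\xi$.
If~$q$ is not prime, we require the invariance under scalars from Definition~\ref{D-channel}.
Estimates of the following type are familiar from polarization~\cite{STA}.

\begin{proposition}\label{P-looks}
Let $O_1,O_2$ be looks at~$\xi$ with independent noise.
Let~$\xi'$ be a conditionally independent copy of~$\xi$ given~$O_1$, and suppose that $\Pr[\ell(\xi)\ne\ell(\xi')]\ge\eta$ for every nonzero linear form~$\ell$.
Then
\[
  I(\xi;O_2|O_1)\ge q^{-2k-4}\,\eta\,I(\xi;O_2)^2 .
\]
\end{proposition}
\begin{proof}
For an additive character~$\chi$ of~$\F^k$ put $f_\chi(O_2)=\EE[\chi(\xi)|O_2]$ and $\gamma_\chi=\EE|f_\chi(O_2)|^2$.
Relative entropy is at most the chi-square divergence, so $I(\xi;O_2)\ln q\le\sum_{\chi\ne1}\gamma_\chi$ by Parseval's identity.
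Fix $\chi\ne1$ with $\gamma_\chi\ge q^{-k}I(\xi;O_2)\ln q$.

Adding $xT$ to the first component of~$O_2$ translates the conditional law of~$\xi$ by~$x$.
Hence $\EE[f_\chi(O_2)|\xi]$ is a constant multiple of $\chi(\xi)$, and the constant is $\EE[f_\chi(O_2)\overline{\chi(\xi)}]=\gamma_\chi$.
Now $I(\xi;O_2|O_1)$ is the mean relative entropy of the law of~$O_2$ given~$\xi$ with respect to its law given~$O_1$.
Since $|f_\chi|\le1$, Pinsker's inequality yields
\[
  I(\xi;O_2|O_1)\ln q\ge\tfrac12\gamma_\chi^2\,\EE\big|\chi(\xi)-\EE[\chi(\xi)|O_1]\big|^2
  =\tfrac12\gamma_\chi^2\,\EE\big[1-\operatorname{Re}\chi(\xi-\xi')\big].
\]
Write $\chi=\psi\circ\ell$, with~$\psi$ a nontrivial character of~$\F$ and $\ell\ne0$ linear.
If~$q$ is prime, the last expectation is at least $(1-\cos(2\pi/q))\eta\ge\eta/q^2$.
Otherwise the law of $\ell(\xi-\xi')$ is invariant under nonzero scalars, and the expectation is at least~$\eta$.
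The claim follows because $\frac12\ln q\ge q^{-2}$.
\end{proof}

\begin{remark}\label{R-looks}
Looks arise as follows.
Let~$X$ be uniform on a closed subspace $\Gamma\subseteq(\F^n)^\Z$, and let $\xi=\pi(X)$, where $\pi:\Gamma\to\F^k$ is continuous, linear and onto.
Then~$X$ is the sum of a linear function of~$\xi$ and an independent uniform element of $\ker\pi$.
For a finite set~$B$ of positions let $\Gamma_B$ be the projection of $\ker\pi$ to~$B$, and put
\[
  O_B=(X_B+Z_B\bmod\Gamma_B,\ \Theta_B).
\]
This is a function of~$Y_B$, and it is a look at~$\xi$ whose noise depends only on $(Z_B,\Theta_B)$.
Given $\xi$ and $O_B$, the vector $X_B+Z_B$ is uniform in its coset.
So~$\xi$ has the same conditional law given~$O_B$ as given~$Y_B$.
Disjoint sets of positions yield looks with independent noise.
\end{remark}

The following result is the heart of the proof.

\begin{proposition}\label{P-core}
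There is a constant $c_1=c_1(q,n)$ with the following property.
If~$\cC$ is $\lambda$-ambiguous, then there is a nonempty set $\Sigma\subseteq\Z$ such that $n|\Sigma|\le\exp(c_1\lambda^{-9})$ and
\[
  I(X;Y_\Sigma)\le|\Sigma|\,\big(I(\cC)+2n\lambda\big).
\]
\end{proposition}
\begin{proof}
We may assume $k\ge1$.
Take the lattice of Proposition~\ref{P-lattice}(b), and for finite $S\subseteq\Z$ put
\[
  i(S)=I(\cL_1;Y_S|\cL_0).
\]
By Proposition~\ref{P-lattice}(a) we have $0\le i(S)\le I(\cC)\le n$.
We need two further properties of this function.

First, for every finite $\Sigma\subseteq\Z$,
\begin{equation}\label{e-chain}
  I(X;Y_\Sigma)=\sum_{s\in\Z}i(\Sigma-s),\quad\text{and at most $n|\Sigma|$ terms are nonzero.}
\end{equation}
Indeed, let $A\subseteq R^k$ be the $\F$-span of the functionals $X_{t,j}$ with $t\in\Sigma$.
Given $\cL_s\cap A$, the families $\cL_s$ and~$A$ are independent, so that $I(\cL_s;Y_\Sigma)=I(\cL_s\cap A;Y_\Sigma)$.
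As~$s$ runs through~$\Z$, the space $\cL_s\cap A$ grows from~$0$ to~$A$, and it changes at most $n|\Sigma|$ times.
By stationarity, $I(\cL_{s+1};Y_\Sigma)-I(\cL_s;Y_\Sigma)=i(\Sigma-s)$. This proves~\eqref{e-chain}.

Second, with $g=q^{-2n-4}\lambda^4/36$,
\begin{equation}\label{e-gain}
  J\cap S=\emptyset\ \text{ and }\ i(S)>\lambda\quad\Longrightarrow\quad i(J\cup S)\ge i(J)+g.
\end{equation}
To see this, note that conditioning on~$\cL_0$ makes~$X$ uniform on a coset of the space~$\Gamma$ of code sequences on which $\cL_0$ vanishes.
As the noise is additive, we may take this coset to be~$\Gamma$ itself.
Let $\xi\in\F^k$ consist of the values of a basis of $\cL_1$ modulo~$\cL_0$, and let $O_J,O_S$ be the looks of Remark~\ref{R-looks}.
By the choice of the lattice, $H(\ell(\xi)|O_J)\ge\lambda/2$ for all $\ell\ne0$.
By~\eqref{e-Fano}, Proposition~\ref{P-looks} applies with $\eta=\lambda^2/36$. Thus
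\[
  i(J\cup S)\ge I(\xi;O_J,O_S)=i(J)+I(\xi;O_S|O_J)\ge i(J)+g.
\]

Now put $\tau=\lfloor n/g\rfloor+1$. Let $r\ge2$ be the least integer with $(1+\lambda)^r>(3r^\tau)^\tau$, and put $M=(3r^\tau)^\tau$.
Then $\tau=O(\lambda^{-4})$ and $r=O(\lambda^{-10})$, with constants depending on~$q$ and~$n$.
Hence $nM\le\exp(c_1\lambda^{-9})$ for a suitable~$c_1$.
Starting from $J_0=\{0\}$, we construct integers $s_1,s_2,\ldots$ and nonempty sets~$J_j$ such that
\begin{equation}\label{e-ind}
  J_j\subseteq\{x_1s_1+\dots+x_js_j\mid x_l\in\Z,\ |x_l|\le r^j\}\quad\text{and}\quad i(J_j)\ge jg.
\end{equation}
Suppose that~$J_j$ has been found for some $j<\tau$.
Put $\Sigma_0=\{0\}$ and $\Sigma_{l+1}=\Sigma_l-J_j$.
For $l\le r$ we have $|\Sigma_l|\le(2r^{j+1}+1)^j\le M<(1+\lambda)^r$.
So one of the sets $\Sigma=\Sigma_l$ with $l<r$ satisfies
\begin{equation}\label{e-Folner}
  |\Sigma-J_j|\le(1+\lambda)|\Sigma|.
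\end{equation}
If there is an $s\notin\Sigma-J_j$ with $i(\Sigma-s)>\lambda$, put $s_{j+1}=s$ and $J_{j+1}=J_j\cup(\Sigma-s)$.
This union is disjoint, so~\eqref{e-gain} gives~\eqref{e-ind} for $j+1$.
If there is no such~$s$, we stop.

Since $\tau g>n$, the construction stops at some $j<\tau$.
Consider~\eqref{e-chain} for the last set~$\Sigma$.
The terms with $s\in\Sigma-J_j$ are at most $I(\cC)$, and all others are at most~$\lambda$.
With~\eqref{e-Folner} we obtain
\[
  I(X;Y_\Sigma)\le(1+\lambda)|\Sigma|\,I(\cC)+n|\Sigma|\lambda\le|\Sigma|\,\big(I(\cC)+2n\lambda\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Put $\lambda=(c_1/\ln w)^{1/9}$. We show that $E(\cC)\le E_w(\cC)+3n\lambda$.
The zero code is $w$-sparse, so $E_w(\cC)\ge0$, and we may assume $\lambda\le1/2$.
Take~$\cC_0$ as in Proposition~\ref{P-split}, and take~$\Sigma$ as in Proposition~\ref{P-core} for the code~$\cC_0$.
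Then $n|\Sigma|\le w$.

Let~$\cV$ be the code whose parity checks are all words of weight at most~$w$ in the dual of~$\cC_0$.
It is $w$-sparse and contains~$\cC_0$.
By~\eqref{e-ann}, the symbols in~$X_\Sigma$ satisfy the same linear relations for $\cC_0$ as for~$\cV$.
So $I(X;Y_\Sigma)$ is the same for both codes, and Proposition~\ref{P-basic}(a), applied to~$\cV$, gives $I(\cV)\le I(\cC_0)+2n\lambda$.
Altogether,
\[
  E(\cC)\le\dim\cC_0-I(\cC_0)+n\lambda\le\dim(\cC\cap\cV)-I(\cV)+3n\lambda.\qedhere
\]
\end{proof}

\section{Free Distance and Error Probability}\label{S-Error}

From now on let $0<k<n$.
We begin with the cases in which semistability follows from the distances.

\begin{proposition}\label{P-dist}
An $(n,k)$ code~$\cC$ is $w$-semistable in each of the following cases:
\begin{itemize}
\item[(a)] $k=1$ and $d(\widehat\cC)>w$;
\item[(b)] $k=n-1$ and $d(\cC)>w^{n-1}$;
\item[(c)] $(n,k)=(4,2)$, $d(\cC)>w^3$ and $d(\widehat\cC)>w$.
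\end{itemize}
\end{proposition}
\begin{proof}
Let~$\cV$ be $w$-sparse with $\dim(\cC\cap\cV)>\frac kn\dim\cV$. Then $0<\dim\cV<n$.
Comparing dimensions, we find $\cC\subseteq\cV$ in case~(a), $\cV\subseteq\cC$ in case~(b), and one of the two in case~(c).
If $\cC\subseteq\cV$, then $d(\widehat\cC)\le w$.
Suppose $\cV\subseteq\cC$.
The code~$\cV$ is defined by $r\le n-1$ independent checks of weight at most~$w$.
By multilinearity, the $r$-minors of the matrix of these checks have total weight at most~$w^r$.
Cramer's rule then gives a nonzero word of~$\cV$ of weight at most~$w^r$, and so $d(\cC)\le w^{n-1}$.
\end{proof}

To pass from equivocation to symbol errors we degrade the channel slightly, as in the area theorem arguments of~\cite{KKM,RP24}.
Let $\cW_e$ be the channel~$\cW$ followed by an erasure of probability~$e$.
It is symmetric, with capacity $(1-e)\capa\cW$.

\begin{proposition}\label{P-symbol}
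We have $e\,(\capa\cW)^2\,P(\cC,\cW)\le q^6E(\cC,\cW_e)$.
In particular, if~$\cC$ is $w$-semistable, $w\ge2$ and $\capa\cW>k/n$, then
\begin{equation}\label{e-symbol}
  P(\cC,\cW)\le\frac{nq^6\,\eps(w)}{\capa\cW-k/n}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $P=P(\cC,\cW)>0$. Let~$j$ be a coordinate where this maximum is attained.
Then $\xi=X_{t,j}$ is uniform in~$\F$.
Let~$B$ be a finite set of positions not containing $(t,j)$.
Every guess of~$\xi$ from~$O_B$ is wrong with probability at least~$P$.
Proposition~\ref{P-looks}, applied to the looks $O_B$ and $Y_{t,j}$, therefore gives
\[
  I(X;Y_{t,j}|Y_B)=I(\xi;Y_{t,j}|O_B)\ge q^{-6}P\,(\capa\cW)^2.
\]
Now start from the output of~$\cW_e$ on $[1,L]$ and restore the erased outputs one at a time.
On average $eL$ of them belong to coordinate~$j$.
By the chain rule,
\[
  e\,q^{-6}P\,(\capa\cW)^2\le I(\cC,\cW)-I(\cC,\cW_e)\le E(\cC,\cW_e).
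\]
For~\eqref{e-symbol} choose~$e$ such that $\capa\cW_e=k/n$, and use Corollary~\ref{C-semi} and $\capa\cW>1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-crit}]
By Theorem~\ref{T-main}, the condition says that $E(\cC_\nu,\cW)\to0$ whenever $\capa\cW>k/n$.
This is necessary by Proposition~\ref{P-basic}(c).
It is sufficient by Proposition~\ref{P-symbol}, applied with a small $e>0$.
\end{proof}

When the free distance is proportional to the degree, the same bound controls word errors.
For fixed $(n,k)$ the largest free distance of a code of degree at most~$\delta$ does grow linearly in~$\delta$, by the Gilbert--Varshamov argument for column distances~\cite[Ch.~3]{JZ99}.
The next result therefore covers all codes of optimal free distance with $k=n-1$.

\begin{corollary}\label{C-Viterbi}
Let $\gamma>0$, and let $\cC_\delta$ be $(n,n-1)$ codes of degree at most~$\delta$ with $d(\cC_\delta)\ge\gamma\delta$.
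Put $L=\lceil\delta\ln\ln\delta\rceil$.
As $\delta\to\infty$, the rate of $\cC_\delta^{<L}$ tends to $(n-1)/n$, and its word error probability under maximum likelihood (Viterbi) decoding tends to zero on every symmetric channel of capacity above $(n-1)/n$.
\end{corollary}
\begin{proof}
The rate converges because $\delta/L\to0$.
Given all $X_t$ with $t\notin[0,L)$, the sequence~$X$ is uniform on a coset of $\cC_\delta^{<L}$.
So each symbol of the terminated code can be estimated with error probability at most $P(\cC_\delta)$.
If fewer than $d(\cC_\delta)/2$ of these estimates are wrong, they determine the codeword.
By Markov's inequality this fails with probability at most $2nL\,P(\cC_\delta)/d(\cC_\delta)$.
By Proposition~\ref{P-dist}(b) and~\eqref{e-symbol}, this is $O\big((\ln\delta)^{-1/9}\ln\ln\delta\big)$.
Maximum likelihood decoding is at least as good.
\end{proof}

\section{The Weight Adjacency Matrix}\label{S-WAM}

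In this section we bound the spectral radius of the WAM and complete the proof of Theorem~\ref{T-cap}.
An analysis of the powers of the WAM by Perron--Frobenius theory was suggested by Forney~\cite{Fo10}.
The $(0,0)$ entry of $\Lambda(z)^L$ is the weight enumerator of $\cC^{<L}$.
For $z>0$ the matrix is primitive, since the state diagram is strongly connected and has a loop at zero.
Hence
\begin{equation}\label{e-growth}
  \rho_\cC(z)=\lim_{L\to\infty}\Big(\sum_{v\in\cC^{<L}}z^{\wt(v)}\Big)^{1/L}\ge1.
\end{equation}
Put $\beta(z)=q^{k-n}(1+(q-1)z)^n$ and $\hat z=(1-z)/(1+(q-1)z)$.
The MacWilliams Identity \cite[Thm.~3.4]{GS09} states that $\Lambda(z)$ is similar to $\beta(z)\widehat\Lambda(\hat z)\T$, where $\widehat\Lambda$ is a WAM of~$\widehat\cC$.
Consequently,
\begin{equation}\label{e-MacW}
  \rho_\cC(z)=\beta(z)\,\rho_{\widehat\cC}(\hat z).
\end{equation}

We also need an inequality of Samorodnitsky type.
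It appears for binary codes in~\cite{HSS} and for all~$q$ in~\cite{AHO}.
Let $q^e=1+(q-1)z$, let~$x$ be a uniform word of a linear block code, and let~$y$ be the output of~$\cE_e$ on input~$x$. Then
\begin{equation}\label{e-Sam}
  \log_q\sum_vz^{\wt(v)}\le H(x|y),
\end{equation}
where the sum runs over the block code.

\begin{proposition}\label{P-rho}
Let $0<z<1$ and $q^e=1+(q-1)z$.
\begin{itemize}
\item[(a)] $\max\{1,\beta(z)\}\le\rho_\cC(z)\le q^{E(\cC,\cE_e)}$.
\item[(b)] If $d(\cC)\le d$, then $\rho_\cC(z)\ge(1+z^d)^{1/d^2}$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The lower bound follows from \eqref{e-growth} and~\eqref{e-MacW}.
For the upper bound apply~\eqref{e-Sam} to the block code formed by the values of $X_{[0,L)}$.
It contains $\cC^{<L}$ and has dimension $kL+O(1)$, so the right-hand side is at most $L\,E(\cC,\cE_e)+O(1)$.

(b) Take a nonzero codeword of weight at most~$d$.
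Its support meets the supports of fewer than~$d^2$ of its other shifts.
So $\cC^{<L}$ contains $L/d^2-O(1)$ shifts with pairwise disjoint supports.
Insert all their subset sums in~\eqref{e-growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-cap}]
The implication (a)$\Rightarrow$(b) follows from~\eqref{e-symbol}, and (b)$\Rightarrow$(c) is trivial.

Assume~(c). By Proposition~\ref{P-basic}(c), $E(\cC_\nu,\cE_e)\to0$ for $e<1-k/n$.
Erasing one more symbol costs at most one unit of information, so $E(\cC_\nu,\cE_e)$ is $n$-Lipschitz in~$e$.
Hence $\limsup E(\cC_\nu,\cE_e)\le\max\{0,\,k-n+ne\}$ for all~$e$.
Since $q^{k-n+ne}=\beta(z)$, Proposition~\ref{P-rho}(a) gives~(d).

Assume~(d). For small~$z$ we have $\rho_{\cC_\nu}(z)\to1$, and thus $d(\cC_\nu)\to\infty$ by Proposition~\ref{P-rho}(b).
For $z$ close to~$1$ the identity~\eqref{e-MacW} gives $\rho_{\widehat\cC_\nu}(\hat z)\to1$, and thus $d(\widehat\cC_\nu)\to\infty$. This is~(e).

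The equivalences for $k=n-1$, for $k=1$ and for $(n,k)=(4,2)$ now follow from Proposition~\ref{P-dist}.
In the remaining cases $2\le k\le n-2$ and $n\ge5$.
Put $(n_1,k_1)=(2,1)$ if $n\ne2k$ and $(n_1,k_1)=(3,2)$ if $n=2k$, and put $(n_2,k_2)=(n-n_1,k-k_1)$.
Then $0<k_i<n_i$ for $i=1,2$.
By Proposition~\ref{P-explicit} there are sequences of $(n_i,k_i)$ codes that satisfy~(a), and hence~(e).
Their direct sums satisfy~(e) as well.
One of the two rates $k_i/n_i$ exceeds $k/n$.
On an erasure channel whose capacity lies strictly between these two numbers the equivocation is at least $k_i-n_i(1-e)>0$.
So~(c) fails by Proposition~\ref{P-basic}(c).
\end{proof}

\section*{Conclusion}
We showed that the equivocation of a time-invariant convolutional code is determined, up to a uniformly small error, by its intersections with sparse codes.
For $(n,n-1)$ and $(n,1)$ codes it follows that capacity is governed by the free distance of the code or of its dual, and that it can be read off from the WAM.
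The results concern optimal decoding and give no error exponent.
We have not tried to optimize the function $\eps(w)$, and its true order remains open.

\appendix
\section*{Appendix A}

\begin{proof}[Proof of Proposition~\ref{P-explicit}]
Put $G=(I_k,B)$ and $\cC=\im G$.
Let~$\cV$ be a $w$-sparse code of dimension~$v$ with $\dim(\cC\cap\cV)>kv/n$. We show that $w^k\ge\nu$.

Let~$M$ be a matrix whose rows are $n-v$ independent checks of weight at most~$w$ defining~$\cV$.
Since $kv/n\ge\max\{0,k+v-n\}$, the rank $k-\dim(\cC\cap\cV)$ of $GM\T$ is less than $\min\{k,n-v\}$.
By deleting rows or adding unit vectors we may therefore assume that~$M$ has exactly~$k$ independent rows and that $\det GM\T=0$.
The Cauchy--Binet formula gives
\[
  \sum_KM_KG_K=0,
\]
where $M_K$ and $G_K$ are the maximal minors.
The~$M_K$ are not all zero, and their total weight is at most~$w^k$.

Up to sign, the~$G_K$ are the minors of~$B$ of all sizes, including the empty minor~$1$.
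A minor of size~$r$ is a signed sum of monomials $D^{\sigma(T)}$, where $\sigma(T)$ is the sum of the elements of~$T$, and~$T$ consists of one element of each~$T_{ij}$ along a bijection between the rows and the columns of the minor.
The set~$T$ determines~$K$.
Thus the terms of the expanded sum are indexed by the pairs $(a,T)$, where~$a$ is an exponent occurring in the corresponding~$M_K$.

Among the~$K$ with $M_K\ne0$ choose one for which~$r$ is largest. Then $r\ge1$, since the sum vanishes.
Fix an exponent~$a$ of~$M_K$ and a bijection. This leaves $\nu^r$ choices for~$T$.
Each of the terms $(a,T)$ must cancel, so there is a pair $(a',T')\ne(a,T)$ with $|T'|\le r$ and
\[
  a'-a=\sigma(T)-\sigma(T').
\]
Then $T'\ne T$, and hence $T\setminus T'\ne\emptyset$.
Expansions in base~$3$ with digits $0,\pm1$ are unique, so~$a'$ determines $T\setminus T'$.
A given exponent~$a'$ thus serves at most $\nu^{r-1}$ of the sets~$T$.
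It follows that at least~$\nu$ different exponents occur in the minors of~$M$, and $w^k\ge\nu$.
\end{proof}

\end{document}
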